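\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\fs{\mathfrak s}\def\bs{\mathbf s}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\gitq}{/\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
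\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\title[GIT for weighted and toric hypersurfaces]{Geometric Invariant Theory without stabiliser assumptions: weighted and toric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the main theorems of Geometric Invariant Theory for the graded automorphism group of any positively graded polynomial ring, acting on tuples of forms. This group is usually non-reductive. For every character in an explicit open cone, independent of the degrees of the forms, the semi-invariants are finitely generated, the Hilbert--Mumford criterion holds, and the semistable locus has a projective good quotient. We need no assumption on unipotent stabilisers and no blow-ups. As applications, we construct projective moduli spaces of hypersurfaces in every weighted projective space, in which all quasismooth hypersurfaces are stable. This covers every Cartier degree in which their automorphism groups are finite, and every sufficiently large degree. We obtain a similar result for every complete simplicial toric variety.
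\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mumford's Geometric Invariant Theory (GIT) gives a projective moduli space of hypersurfaces in $\PP^n$, whose boundary is determined by the Hilbert--Mumford criterion \cite{MFK}. His construction does not apply to a weighted projective space or a toric variety, because the automorphism group of such a space is in general non-reductive. This problem arises in mirror symmetry \cite{CK} and was one of the original motivations for non-reductive GIT \cite{DK,Kir}.

The existing theory, from the $\widehat U$-theorem \cite{BDHK18} to the relative version of Hamilton, Hoskins and Jackson \cite{HHJ}, produces good quotients under an assumption on the unipotent stabilisers along the fixed locus of a grading. In the projective setting it also uses a linearisation very close to an extremal one. Already for small weights, the assumption can fail or the resulting quotient can be empty (Example~\ref{ex old}). In this paper we show that for graded automorphism groups acting on forms, both restrictions can be replaced by explicit linear inequalities on the character. The freeness of the unipotent action becomes a consequence of semistability.

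\subsection{Overview of the main results}

Let $S=\Sym(V_1\oplus\dots\oplus V_r)$ be a complex polynomial ring graded by a finitely generated abelian group $A$. Here $V_j$ is spanned by $n_j$ variables of degree $\alpha_j$, and the $\alpha_j$ are distinct. We assume that the grading is positive, and fix a homomorphism $\deg\colon A\to\ZZ$ and a numbering such that the integers $a_j=\deg\alpha_j$ satisfy $0<a_1\le\dots\le a_r$. Then $S_{\alpha_j}=V_j\oplus N_j$, where $N_j$ consists of the polynomials of degree $\alpha_j$ in $V_1,\dots,V_{j-1}$. The group of graded automorphisms of $S$ is
\[ G=U\rtimes R,\qquad R=\GL(V_1)\times\dots\times\GL(V_r), \]
where the unipotent radical $U$ adds elements of $N_j$ to the variables in $V_j$. We write $\rho=(\rho_1,\dots,\rho_r)$ for the character $\prod_j\det_{V_j}^{\rho_j}$ of $G$.

\begin{definition}[Admissible characters]\label{def adm}
The character $\rho$ is \emph{admissible} if all $\rho_j$ are positive and
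\[ \rho_j>4\delta_j\quad\text{whenever }N_j\neq0,\qquad\text{where }\ \delta_j:=\sum_{i<j}n_ia_i\rho_i. \]
\end{definition}

Let $L$ be a connected reductive group, and let $W_\beta$ be finitely many finite-dimensional $L$-modules indexed by elements $\beta\in A$ with $\deg\beta>0$. We study the action of
\[ \Gamma=G\times L\qquad\text{on}\qquad M=\bigoplus_\beta W_\beta\otimes S_\beta. \]
Hypersurfaces correspond to $M=S_\beta$. Taking $L$ to be a torus or a general linear group gives tuples of hypersurfaces or linear systems. We define the loci $X^{s}\subseteq X^{ss}$ by the Hilbert--Mumford inequalities (Definition~\ref{def ss}). For a non-reductive group they are not a priori open.

\begin{theorem}[GIT for graded automorphism groups, \S\ref{sec proof}]\label{main}
Let $X\subseteq M$ be a $\Gamma$-invariant closed subvariety, and let $\theta=(\rho,\chi)$ be a character of $\Gamma$ with $\rho$ admissible. Then:
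\begin{enumerate}[(i)]
\item the algebra of semi-invariants $\cO(X)^{\Gamma,\theta}=\bigoplus_{m\ge0}\cO(X)^\Gamma_{\theta^m}$ is finitely generated, and $X\gitq_\theta\Gamma:=\Proj\cO(X)^{\Gamma,\theta}$ is projective;
\item a point lies in $X^{ss}$ if and only if some semi-invariant of weight $\theta^m$, with $m>0$, is non-zero there;
\item $X^{ss}\to X\gitq_\theta\Gamma$ is a good quotient, $X^s$ is open, and the quotient is geometric on $X^s$;
\item $X^{ss}$ is covered by affine sets $X_\sigma\cong U\times\Sigma$, with $\sigma$ a semi-invariant and $\Sigma\subseteq X_\sigma$ closed and $(R\times L)$-invariant; in particular, $U$ acts freely on $X^{ss}$;
\item for finitely many such characters, the semi-invariants whose weights lie in the monoid that they generate form a finitely generated algebra.
\end{enumerate}
\end{theorem}

The admissible cone depends only on the graded ring, and not on $L$, $M$ or $X$. Some inequality of this kind is necessary: the theorem is false if $4$ is replaced by a constant smaller than $1/2$ (Example~\ref{ex sharp}).

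Our main application is to weighted projective spaces, where $A=\ZZ$. A form is \emph{quasismooth} if its partial derivatives have no common zero outside the origin.

\begin{theorem}[Moduli of weighted hypersurfaces, \S\ref{sec weighted}]\label{thm weighted}
Consider a weighted projective space with weights $a_1<\dots<a_r$ of multiplicities $n_1,\dots,n_r$. Suppose that $d$ satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $d$ is divisible by every weight, and either $d>2a_r$, or $d=2a_r$ and $n_r=1$;
\item $d>n_1a_1\prod_{j\ge2}(1+4n_ja_j)$.
\end{enumerate}
Then there is an admissible $\rho$ for which every quasismooth form in $S_d$ is stable. Hence the projective good quotient $S_d\gitq_\rho G$ contains a geometric quotient of the quasismooth locus as an open set. In case (b), every form whose divisor is log canonical outside the origin is also stable.
\end{theorem}

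In the Cartier degrees excluded from (a), quasismooth hypersurfaces have infinite stabilisers, so they cannot be stable. For toric varieties we take $S$ to be the Cox ring.

\begin{theorem}[Moduli of toric hypersurfaces, \S\ref{sec toric}]\label{thm toric}
Let $Y$ be a complete simplicial toric variety, and let $\beta\in\Cl(Y)$ lie in the non-empty open cone of classes $\sum_jn_j\rho_j\alpha_j\in\Cl(Y)_\RR$ with $\rho$ real and admissible. For $m\gg0$, there is an open subset of the linear system $|m\beta|$, given by a Hilbert--Mumford criterion, with a projective good quotient by $\Aut^0(Y)$. Every quasismooth member of $|m\beta|$ is stable.
\end{theorem}

To prove Theorem~\ref{main} we remove the blocks $V_j$ one at a time, starting from the top. We regard a form as a polynomial in the top variables over the function field of the lower ones. Over this field the unipotent group lies in a group of translations, whose invariants are classical covariants. If these covariants are unstable, reductive GIT gives destabilising coordinates, but their coefficients are algebraic functions and so they do not come from $G$. The main step, Proposition~\ref{prop dom}, replaces them by coordinates that do come from $G$. It bounds the cost of doing so, and admissibility says that the gain exceeds the cost. The covariants are again tuples of forms, in fewer variables, so we can iterate.

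\subsection{Relation with other works}

Kirwan studied hypersurfaces in $\PP(1,1,2)$ using reductive envelopes \cite{Kir}. B\'erczi, Doran, Hawes and Kirwan showed that toric automorphism groups have graded unipotent radical \cite[\S4]{BDHK18}. When their stabiliser condition fails they pass to blow-ups \cite{BDHK16}, which changes the objects being parametrised. The closest result to Theorem~\ref{thm weighted} is due to Bunnett \cite{Bun}, who proved the stability of quasismooth Cartier hypersurfaces assuming that condition, and gave a direct construction for $\PP(1,\dots,1,b)$. Reductive presentations for certain special weights are given in \cite{dP}, and toric varieties with reductive automorphism group are treated in \cite{BN}.

The general existence theorems of \cite{HHJ} and of Cooper and Modin \cite{CM} retain a flatness assumption on stabilisers. Variation of non-reductive GIT is studied in \cite{BJK} for well-adapted linearisations. Theorem~\ref{main} concerns a particular class of groups, but it needs neither hypothesis. In this it resembles the work of Dr\'ezet and Trautmann \cite{DT}, who construct quotients of spaces of morphisms of sheaves under numerical conditions on the polarisation.

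We use several known ideas. Slices play the same r\^ole as in \cite[\S4]{HHJ}. Quotienting in stages was developed for parabolic groups in \cite{HJ}, and is suggested at the end of \cite[\S5]{HHJ}. The description of covariants in \S\ref{sec cov} is the classical transfer principle \cite{Gro}, and \S\ref{sec finite} uses minimal vectors as in \cite{KN}. The expansion at a general point in \S\ref{sec val} is in the spirit of the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}.

\subsection*{Conventions}
Varieties are irreducible and defined over $\CC$, unless another field is specified. A one-parameter subgroup (1-PS) may be trivial. We allow rational multiples of 1-PSs and of characters, and write products of commuting 1-PSs additively. All limits are taken as $t\to0$. For $e\in\ZZ_{\ge0}^n$ we put $|e|=\sum e_i$.

\section{Preliminaries on non-reductive actions}

This section collects three general tools: the reductive Hilbert--Mumford criterion in \S\ref{sec HM}, slices in \S\ref{sec slices}, and a criterion for finite generation in \S\ref{sec finite}.

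\subsection{Semistability}\label{sec HM}

Let a linear algebraic group $H$ with a character $\theta$ act on an affine variety $X$. By a \emph{semi-invariant} we mean a function $\sigma$ such that $\sigma(hx)=\theta(h)^m\sigma(x)$ for some $m>0$.

\begin{definition}[Semistable and stable points]\label{def ss}
A point $x\in X$ is \emph{semistable} if $\langle\theta,\xi\rangle\ge0$ for every 1-PS $\xi$ of $H$ such that $\lim\xi(t)x$ exists. It is \emph{stable} if, in addition, equality only occurs when $\xi$ acts trivially on $X$. We denote these loci by $X^{ss}$ and $X^s$.
\end{definition}

A semi-invariant satisfies $\sigma(\xi(t)x)=t^{m\langle\theta,\xi\rangle}\sigma(x)$. Hence $X_\sigma\subseteq X^{ss}$, and the limit of a point of $X_\sigma$, when it exists, lies in $X_\sigma$ exactly when $\langle\theta,\xi\rangle=0$.

\begin{theorem}[{\cite[Theorem 1.4]{Kem}, \cite[Proposition 2.5]{Kin}}]\label{thm HM}
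Let a reductive group act on an affine variety $X$ over an algebraically closed field of characteristic zero, and let $x\in X$.
\begin{enumerate}[(i)]
\item A closed invariant set that meets the orbit closure of $x$ contains $\lim\xi(t)x$ for some 1-PS $\xi$.
\item If all semi-invariants for a given character vanish at $x$, then $x$ is not semistable.
\end{enumerate}
\end{theorem}

\subsection{Slices for vector groups}\label{sec slices}

Let a vector group $U'$ act on an affine variety $X$. A \emph{slice} is a morphism $\phi\colon X\to U'$ with $\phi(ux)=u+\phi(x)$. It gives an isomorphism $U'\times\phi^{-1}(0)\cong X$.

\begin{lemma}[Gluing and averaging slices]\label{lem slices}\
\begin{enumerate}[(i)]
\item If $f_1,\dots,f_k$ generate the unit ideal of $\cO(X)^{U'}$ and each $X_{f_i}$ has a slice, then $X$ has a slice.
\item Suppose that the action extends to $U'\rtimes Q$ with $Q$ reductive. If $X$ has a slice, then it has a $Q$-equivariant slice.
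\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\phi_i$ be the given slices. Choose $e$ such that each $f_i^e\phi_i$ is regular on $X$, and write $1=\sum g_if_i^e$ with $g_i$ invariant. Then $\sum g_if_i^e\phi_i$ is a slice. For (ii), the slices form a $Q$-invariant affine subspace of the rational $Q$-module $\cO(X)\otimes U'$. By complete reducibility it contains a fixed point.
\end{proof}

\subsection{A criterion for finite generation}\label{sec finite}

For an arbitrary group, finite generation follows once there are enough semi-invariants to detect all semistable points.

\begin{proposition}\label{prop finite}
Let a linear algebraic group $H$ act linearly on $M$, and let $X\subseteq M$ be an invariant closed subvariety. Suppose that a central 1-PS $\kappa$ acts on $M$ with positive weights and that $\langle\theta,\kappa\rangle>0$. Let $\cR'\subseteq\cO(X)^{H,\theta}$ be a finitely generated graded subalgebra such that each point of $X^{ss}$ lies in $X_\sigma$ for some semi-invariant $\sigma\in\cR'$. Then $X^{ss}\to\Proj\cR'$ is surjective, and $\cO(X)^{H,\theta}$ is a finite $\cR'$-module.
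\end{proposition}
\begin{proof}
The hypothesis on $\kappa$ gives $\cO(X)^H=\CC$, so we may assume $X^{ss}\ne\emptyset$. Choose coordinates $x_i$ on $M$ of $\kappa$-weights $\kappa_i$, and put $\|x\|=\max|x_i|^{1/\kappa_i}$. Thus $\|\kappa(t)x\|=|t|\,\|x\|$. Let $H_1=\ker\theta$. The set
\[ \cK=\{x\in X:\ \|x\|=1\ \text{ and }\ \|hx\|\ge1\text{ for all }h\in H_1\} \]
is compact. It lies in $X^{ss}$. Indeed, if $\xi$ destabilises $x$, then for a suitable $c>0$ the 1-PS $\xi+c\kappa$ lies in $H_1$ and sends $x$ to $0$.

Let $x\in X^{ss}$. Semi-invariants are constant on $\overline{H_1x}$, so this closure does not contain $0$. Choose a point of it that minimises $\|\cdot\|$ and rescale it by $\kappa$. The result is a point of $\cK$ with the same image in $\Proj\cR'$ as $x$. So the image of $X^{ss}$ is compact. It also contains a Zariski dense open set, and is therefore everything.

Now let $\sigma$ be any semi-invariant. Applying this surjectivity to $\cR'[\sigma]$, we see that the elements of positive degree in $\cR'$ have no common zero on $\Proj\cR'[\sigma]$. Hence $\cR'[\sigma]$ is finite over $\cR'$. It follows that $\cO(X)^{H,\theta}$ is contained in the integral closure of $\cR'$ in the finitely generated field $\CC(X)$, which is a finite $\cR'$-module.
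\end{proof}

\section{Covariants for the group of translations}\label{sec cov}

In this section we treat polynomials with coefficients in a field, acted on by translations. We show that they have a slice when a certain covariant is non-zero, and interpret limits of covariants in terms of affine coordinates.

Let $V$ have basis $z_1,\dots,z_n$. Let $W_\beta$ be finitely many modules for a reductive group $L_1$, and let $k_\beta\ge0$ be integers. The group $Q=\GL(V)\times L_1$ and the translation group $\Ga^n$ act on
\[ \cP=\bigoplus_\beta W_\beta\otimes\CC[z]_{\le k_\beta}. \]
We call $\cC=\cO(\cP)^{\Ga^n}$ the algebra of \emph{covariants}.

\subsection{The transfer principle}

Put $E=\CC z_0\oplus V$ and identify $\Sym^kE$ with $\CC[z]_{\le k}$ by setting $z_0=1$. Then $\SL(E)$ acts on
\[ \widetilde\cP=\cP\times\Hom(E,V). \]
The stabiliser of the projection $\omega_0\colon E\to V$ is $\Ga^n$. Its orbit consists of the surjective maps, and has complement of codimension two. Therefore $I\mapsto I(\,\cdot\,,\omega_0)$ is an isomorphism $\cO(\widetilde\cP)^{\SL(E)}\cong\cC$, and $\cC$ is finitely generated.

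Let $\partial\subseteq\widetilde\cP$ be the locus where the second component is not surjective, and let $\fs\subseteq\cC$ be the ideal of invariants vanishing on $\partial$. The group $Q$ acts on $\widetilde\cP$, with $\GL(V)$ fixing $z_0$ and acting on $\Hom(E,V)$ by conjugation. It normalises $\SL(E)$ and preserves $\omega_0$ and $\partial$, so $\fs$ is $Q$-invariant.

\begin{lemma}\label{lem cov slice}
For $\Phi\in\fs$, the $\Ga^n$-action on $\cP_\Phi$ has a slice.
\end{lemma}
\begin{proof}
If $I$ is the corresponding invariant, then $\widetilde\cP_I=\SL(E)\times^{\Ga^n}\cP_\Phi$. This variety is affine and $\SL(E)$ is linearly reductive, so
\[ H^1(\Ga^n,\cO(\cP_\Phi))=H^1([\widetilde\cP_I/\SL(E)],\cO)=0. \]
The coordinate functions on $\Ga^n$ are cocycles. Writing them as coboundaries gives a slice.
\end{proof}

\subsection{Limits of covariants}

Let $K\supseteq\CC$ be an algebraically closed field. We call $y=(y_1,\dots,y_n)$ a system of \emph{triangular coordinates with centre $b\in K^n$} if $y=T(z-b)$ for a lower unitriangular matrix $T$ over $K$.

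Let $\xi=(\lambda,\ell)$ be a 1-PS of $Q$. We choose the $z_i$ to be eigenvectors of $\lambda$, with weights $\lambda_1\ge\dots\ge\lambda_n$. We also choose $\ell$-eigenbases of the $W_\beta$. A point $F\in\cP(K)$ then has components $F_\iota\in K[z]_{\le k_\iota}$, of $\ell$-weights $\ell_\iota$.

\begin{lemma}\label{lem cov limit}
Suppose that $\lim\Phi(\xi(t)F)$ exists for all $\Phi\in\cC$. Then there are triangular coordinates $y$ and rational numbers $s_i\ge0$, with sum $s$, such that every monomial $y^e$ occurring in $F_\iota$ satisfies
\begin{equation}\label{eq cov}
\sum_i(\lambda_i-s_i)e_i+s(k_\iota-|e|)+\ell_\iota\ge0.
\end{equation}
If $\xi$ is trivial and all elements of $\fs$ vanish at $F$, we can take $s>0$.
\end{lemma}
\begin{proof}
We work over $K$. The reductive group $\{(g,t)\in\GL(E)\times\Gm:\det g=t^{\sum\lambda_i}\}$ acts on $\widetilde\cP$ by
\[ (g,t)\cdot(F,\omega)=(g\ell(t)F,\ \lambda(t)\omega g^{-1}). \]
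A semi-invariant of weight $t^{-m}$ corresponds to a covariant with $\Phi(\xi(t)F)=t^{-m}\Phi(F)$. For $m>0$ it therefore vanishes at $(F,\omega_0)$. By Theorem~\ref{thm HM}(ii), there is a rational 1-PS $(\eta(t),t)$ along which $(F,\omega_0)$ has a limit.

The existence of this limit depends only on the filtration of $E$ by the sums $E^{\ge q}$ of the $\eta$-weight spaces of weight at least $q$. Any two filtrations of a vector space have a common splitting. We may thus assume that $\eta$ is diagonal in a basis adapted to the flag $\langle z_0\rangle\subset\langle z_0,z_1\rangle\subset\cdots$. After scaling, this basis is $z_0,y_1,\dots,y_n$, where $y$ becomes a system of triangular coordinates on setting $z_0=1$.

Write the weight of $y_i$ as $\lambda_i-s_i$. Since $\omega_0(y_i)$ involves $z_i$ and $\omega_0$ has a limit, we have $s_i\ge0$. By the determinant condition, $z_0$ has weight $s$. Now \eqref{eq cov} says exactly that $F$ has a limit.

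In the last case of the lemma, no invariant separates $(F,\omega_0)$ from $\partial$, so the closure of its $\SL(E)$-orbit meets $\partial$. By Theorem~\ref{thm HM}(i) we can choose $\eta$ with limit in $\partial$. Then $\eta$ is non-trivial, so $s>0$.
\end{proof}

\section{From algebraic to polynomial coordinates}\label{sec val}

This section contains the main estimate, which is a statement about valuations. We introduce them in \S\ref{sec mon}, describe two ways to modify them in \S\ref{sec moves}, and combine these in \S\ref{sec dom}.

Let $B$ be an $A$-graded polynomial ring in variables $x$ with $\deg x_i\ge1$. Adjoin variables $z_1,\dots,z_n$ of a common degree $\alpha$, and assume that $a:=\deg\alpha\ge2$. Put $N=B_\alpha$, and let $K$ be an algebraic closure of the fraction field of $B$.

\subsection{Monomial valuations}\label{sec mon}

For affine coordinates $y$ on $K[z]$ and $w\in\QQ^n$, let $v_{y,w}$ be the valuation
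\[ v_{y,w}\Big(\sum f_ey^e\Big)=\min\{\langle w,e\rangle:f_e\ne0\},\qquad f_e\in K. \]
For $\lambda\in\QQ^n$ and $c\in\QQ$, we define a function on the $A$-homogeneous elements $f\in B[z]$ by
\[ \nu[y,\lambda,c](f):=\min_{f_e\neq0}\big(\langle\lambda,e\rangle+c(\deg f-a|e|)\big)=v_{y,w}(f)+c\deg f,\qquad w_i=\lambda_i-ac. \]
Inequalities between such functions are required to hold for all homogeneous $f$.

Any valuation $v$ that is non-negative on the $f_e$ and has $v(y_i)\ge w_i$ for all $i$ satisfies $v(f)\ge v_{y,w}(f)$. This gives the following rules.
\begin{enumerate}
\item[(V1)] If $\lambda_1\ge\dots\ge\lambda_n$ and $y$ is triangular with centre $b$, then $\nu[y,\lambda,c]=\nu[z-b,\lambda,c]$.
\item[(V2)] If $\lambda_i\le ac$, then adding an element of $K$ to $y_i$ does not change $\nu[y,\lambda,c]$.
\end{enumerate}
For the rest of the section we fix $\lambda_1\ge\dots\ge\lambda_n$.

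\subsection{Taylor expansion and pairs of centres}\label{sec moves}

Let $y=T(z-b)$ be triangular. Embed the field generated over $B$ by the entries of $T$ and $b$ in the meromorphic functions on a small ball in $\Spec B$, on which these entries are holomorphic. For any point $x_0$ of the ball, put $T_0=T(x_0)$, and let $p\in B^n$ be the Taylor polynomial of $b$ at $x_0$ of ordinary degree at most $a$.

\begin{lemma}[Taylor expansion]\label{lem taylor}
Let $\tau>0$, and let $\bs=(s_i)$ satisfy $0\le s_i\le\tau$.
\begin{enumerate}[(i)]
\item If $b_i=0$ whenever $\lambda_i>ac+(a+1)\tau$, then
\[ \nu[y,\lambda-\bs,c]\le\nu[T_0(z-p),\lambda-\bs,c+\tau]. \]
\item If $b_i=0$ whenever $\lambda_i>ac+a\tau$, then the same holds with $p$ replaced by $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y'=T_0(z-p)$ and $w_i=\lambda_i-s_i-ac$. Let $v$ be the monomial valuation on $\CC[[x-x_0]][y']$ that gives weight $\tau$ to each coordinate of $x-x_0$ and weight $w_i$ to $y_i'$. Since $T_0$ is lower triangular,
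\[ v(z_j-p_j)\ge\min_{i\le j}w_i\ge\lambda_j-\tau-ac. \]
Moreover $v(p_j-b_j)\ge\lambda_j-ac$. Indeed, either $p_j=b_j=0$, or else $v(p_j-b_j)\ge(a+1)\tau\ge\lambda_j-ac$. Now
\[ y-y'=(T-T_0)(z-p)+T(p-b), \]
and the entries of $T-T_0$ have value at least $\tau$. The $i$th component only involves indices $j\le i$, so it has value at least $\lambda_i-ac\ge w_i$. Thus $v(y_i)\ge w_i$, and so $v(f)\ge v_{y,w}(f)$ for $f\in B[z]$.

Let $f$ be homogeneous. If we give each $x_i$ degree $1$ and each $z_i$ degree $a$, then $f$ has degree at most $\deg f$. The substitution $z=T_0^{-1}y'+p$ preserves this bound. Hence a monomial $(x-x_0)^h(y')^e$ occurring in $f$ has $|h|\le\deg f-a|e|$, and
\[ \langle w,e\rangle+\tau(\deg f-a|e|)\ge\langle w,e\rangle+\tau|h|\ge v_{y,w}(f). \]
Adding $c\deg f$ proves (i).

In case (ii), if $(T_0p)_i\ne0$ then $b_j\neq0$ for some $j\le i$. Then $\lambda_i-s_i\le\lambda_j\le a(c+\tau)$, so (V2) applies.
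\end{proof}

The next lemma lowers one of the weights. It rests on the fact that a polynomial of bounded degree cannot vanish to high order at two different points. We write $\mathbf 1_m$ for the $m$th standard basis vector.

\begin{lemma}[Two centres]\label{lem two}
Let $p,p'\in K^n$ first differ in the $m$th entry, and suppose that $\tau:=\lambda_m-ac>0$. Then there are triangular coordinates $y$ with centre $p$ such that
\[ \min\big(\nu[z-p,\lambda,c],\ \nu[z-p',\lambda,c]\big)\le\nu\Big[y,\ \lambda-\frac\tau2\mathbf 1_m,\ c+\frac{\tau}{2a}\Big]. \]
\end{lemma}
\begin{proof}
Let $q=p'-p$ and $w_i=\lambda_i-ac$. Put
\[ y_i=z_i-p_i\quad(i\le m),\qquad y_i=z_i-p_i-\frac{q_i}{q_m}(z_m-p_m)\quad(i>m). \]
Replacing $y_m$ by $y_m-q_m$, and keeping the other $y_i$, gives triangular coordinates with centre $p'$. Let $f$ be homogeneous and let $h=\min(v_{z-p,w}(f),v_{z-p',w}(f))$. Write $f=\sum f_e(y_m)y^e$, where the sum runs over exponents with $e_m=0$.

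By (V1), a non-zero $f_e$ vanishes to order at least $(h-\langle w,e\rangle)/\tau$ at both $0$ and $q_m$. Its degree is at most $(\deg f)/a-|e|$. Therefore
\[ h\le\langle w,e\rangle+\frac{\tau}{2a}(\deg f-a|e|). \]
After adding $c\deg f$, the right side is the weight assigned by $\nu[y,\lambda-\frac\tau2\mathbf 1_m,c+\frac\tau{2a}]$ to every monomial $y^ey_m^k$ of $f$. This weight does not depend on $k$, because $\lambda_m-\frac\tau2=a(c+\frac\tau{2a})$.
\end{proof}

\subsection{The comparison of valuations}\label{sec dom}

\begin{proposition}[Passing to polynomial coordinates]\label{prop dom}
Let $y$ be triangular coordinates over $K$, let $\bs\in\QQ_{\ge0}^n$ have sum $s$, and put $\nu=\nu[y,\lambda-\bs,s/a]$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $s=0$ and $\nu=\nu[z-p,\lambda,0]$ for some $p\in N^n$;
\item $\nu\le\nu[T_0(z-p),\lambda',c]$ for some $T_0\in\GL_n(\CC)$, $p\in N^n$, $\lambda'\in\QQ^n$ and $c\in\QQ$ such that
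\[ \varepsilon:=\sum_i(\lambda_i-\lambda_i')>0\qquad\text{and}\qquad 0\le c\le4\varepsilon. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $b$ be the centre of $y$. After translating $z$ by an element of $N^n$, we may assume that each $b_i$ is either zero or outside $N$. Let $m$ be the first index with $b_m\ne0$ and put $\mu=\lambda_m-s$. If $b=0$, put $\mu=-\infty$.

\emph{Case 1: $\mu\le3as$.} If $s=0$, then $b_i=0$ whenever $\lambda_i>0$, so (a) follows from (V1) and (V2). If $s>0$, we apply Lemma~\ref{lem taylor}(ii) with $\tau=3s$. This gives (b) with $\varepsilon=s$ and $c=s/a+3s$.

\emph{Case 2: $\mu>3as$.} Put $\tau=\mu/(a+1)$ and $c_1=s/a+\tau$, so that $\lambda_m-ac_1=\tau>0$. Consider the set
\[ \Pi=\{p\in B^n:\ p_i=0\text{ for }i<m,\ \text{ and }\ \nu\le\nu[z-p,\lambda,c_1]\}. \]
By (V1) we have $\nu\le\nu[y,\lambda,s/a]=\nu[z-b,\lambda,s/a]$. So by Lemma~\ref{lem taylor}(i), $\Pi$ contains the Taylor polynomial of $b$ at every point of a ball.

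The group $\Hom(A,\CC^*)$ acts on $B[z]$ and multiplies each homogeneous $f$ by a scalar. Hence $\Pi$ is preserved by $p\mapsto\zeta(\alpha)^{-1}(\zeta\cdot p)$ for every $\zeta$ in this group. Suppose that all elements of $\Pi$ had the same $m$th entry. This entry would then be homogeneous of degree $\alpha$, and it would agree with $b_m$ at every point of the ball. That contradicts $b_m\notin N$.

We can therefore apply Lemma~\ref{lem two} to two elements $p,p'$ of $\Pi$. We obtain triangular coordinates $y'$ with centre $p$ such that
\[ \nu\le\nu\Big[y',\lambda-\frac\tau2\mathbf 1_m,c_2\Big],\qquad c_2=c_1+\frac{\tau}{2a}. \]
If $p_i\ne0$, then $\lambda_i\le\lambda_m=ac_2+\tau/2$. Thus Lemma~\ref{lem taylor}(ii) applies with $\tau/2$ in place of $\tau$. It gives the inequality in (b) with
\[ \varepsilon=\frac\tau2,\qquad c=\frac sa+\tau+\frac{\tau}{2a}+\frac\tau2. \]
Finally $s<(a+1)\tau/(3a)\le\tau/2$, since $a\ge2$. Hence $c\le2\tau=4\varepsilon$.
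\end{proof}

\section{Quotients by graded automorphism groups}\label{sec proof}

We now prove Theorem~\ref{main}. In \S\ref{sec tower} we build a tower of covariant maps that ends in a representation of a reductive group. We analyse one step of the tower in \S\ref{sec step}, and assemble the steps in \S\ref{sec end}.

\subsection{The tower of covariants}\label{sec tower}

For $0\le j\le r$, let $S^j=\Sym(V_1\oplus\dots\oplus V_j)$, and let $G^j$ be its graded automorphism group. Put
\[ L^j=\GL(V_{j+1})\times\dots\times\GL(V_r)\times L,\qquad\Gamma^j=G^j\times L^j. \]
Then $\Gamma^r=\Gamma$ and $\Gamma^0=R\times L$. Moreover $\Gamma^j=U_j\rtimes\Gamma^{j-1}$, where $U_j=\Hom(V_j,N_j)$ is a vector group. We regard $\theta$ as a character of each $\Gamma^j$. The 1-PS $\kappa$ of $R$ with weight $a_i$ on $V_i$ is central in each $\Gamma^j$, and $\langle\theta,\kappa\rangle>0$.

We construct, independently of $\theta$, polynomial maps
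\[ M=M^r\xrightarrow{\ \pi_r\ }M^{r-1}\longrightarrow\cdots\xrightarrow{\ \pi_1\ }M^0. \]
Each $M^j$ will have the form $\bigoplus_\beta W^j_\beta\otimes S^j_\beta$ for $L^j$-modules $W^j_\beta$, and $\kappa$ will act on it with positive weights. Each $\pi_j$ will be $U_j$-invariant and $\Gamma^{j-1}$-equivariant. We omit the summands with $S^j_\beta=0$.

Suppose that $M^j$ is given. Write $B=S^{j-1}$, and drop the index $j$ from $V_j,N_j,n_j,\alpha_j,a_j$. If $N=0$, then $U_j$ is trivial. We take $M^{j-1}=M^j$, moving the symmetric powers of $V$ into the coefficient modules.

If $N\ne0$, then $a\ge2$, because a monomial in $N$ has at least two factors. Form $\cP$ and $\cC$ as in \S\ref{sec cov} from the $W^j_\beta$, with $k_\beta=\lfloor(\deg\beta)/a\rfloor$. Then $M^j\subseteq\cP\otimes B$, so a covariant $\Phi$ has a value $\Phi(F)\in B$ at each $F\in M^j$. Grade $\cO(\cP)$ by giving the coefficient of $z^e$ in the $\beta$th summand the degree $\beta-|e|\alpha$. Choose a finite-dimensional graded $L^{j-1}$-submodule $\cE\subseteq\cC$ which generates $\cC$ and whose elements vanish at $0$. Evaluation defines
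\[ \pi_j\colon M^j\to\bigoplus_\beta\cE_\beta^*\otimes B_\beta,\qquad\pi_j(F)(\Phi)=\Phi(F). \]
This map is $U_j$-invariant and $\Gamma^{j-1}$-equivariant. Since $\pi_j(0)=0$, its image lies in the sum of the positive weight spaces of $\kappa$. We take this sum, which has the required form, as $M^{j-1}$.

\subsection{Removing one block of variables}\label{sec step}

Fix $j$ with $N\ne0$ and write $\pi=\pi_j$. Let $\gamma$ be the central 1-PS of $G^j$ with weight $\deg\beta$ on $S^j_\beta$. It satisfies $\langle\theta,\gamma\rangle=\delta_j+na\rho_j$. Put
\[ Q=\GL(V)\times L^j\times\Gm,\qquad H=U_j\rtimes Q. \]
We map $H$ to $\Gamma^j$ by sending the last factor to $\gamma$. Then $\kappa$ lifts to a central 1-PS of $H$. The group $L_1=L^j\times\Gm$ acts on $M^j$ through the modules $W^j_\beta$, so we are in the setting of \S\ref{sec cov}.

\begin{lemma}[Lifting limits]\label{lem lift}
Let $F\in M^j$, and let $\xi$ be a 1-PS of $Q$ such that $\lim\xi(t)\pi(F)$ exists. Then one of the following holds:
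\begin{enumerate}[(a)]
\item $\lim\xi(t)uF$ exists for some $u\in U_j$;
\item there is a 1-PS $\xi'$ of $H$ such that $\lim\xi'(t)F$ exists and $\langle\theta,\xi'\rangle<\langle\theta,\xi\rangle$.
\end{enumerate}
Moreover, if $\Phi(F)=0$ for all $\Phi\in\fs$, then $F$ is not $H$-semistable.
\end{lemma}
\begin{proof}
Write $\xi=(\lambda,\ell)$ and apply Lemma~\ref{lem cov limit} to $F\in\cP(K)$, with $K$ as in \S\ref{sec val}. Since $k_\iota\le(\deg F_\iota)/a$, the inequality \eqref{eq cov} gives
\[ \nu[y,\lambda-\bs,s/a](F_\iota)+\ell_\iota\ge0\qquad\text{for all }\iota. \]
Now apply Proposition~\ref{prop dom}. Its first alternative gives (a), with $u$ the translation by $p$.

In the second alternative, the elements $T_0(z-p)$ are the images of the $z_i$ under an element of $U_j\rtimes\GL(V)$. So there is a 1-PS $\lambda''$ of this group that acts on them with weights $\lambda_i'-ac$. Put $\xi'=\lambda''+c\gamma+\ell$. The smallest $\xi'$-weight in the $\iota$th component of $F$ is $\nu[T_0(z-p),\lambda',c](F_\iota)+\ell_\iota\ge0$, so $\lim\xi'(t)F$ exists. By admissibility,
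\[ \langle\theta,\xi'\rangle-\langle\theta,\xi\rangle=\rho_j(-\varepsilon-nac)+c(\delta_j+na\rho_j)=c\delta_j-\varepsilon\rho_j\le\varepsilon(4\delta_j-\rho_j)<0. \]

For the last statement, take $\xi$ trivial. Lemma~\ref{lem cov limit} lets us choose $s>0$, which forces the second alternative.
\end{proof}

Let $\cR=\cO(M^j)^{H,\theta}$ and $\cR'=\pi^*\cO(M^{j-1})^{Q,\theta}$. The algebra $\cR'$ is finitely generated because $Q$ is reductive.

\begin{proposition}[The quotient by one block]\label{prop block}\
\begin{enumerate}[(i)]
\item At each $H$-semistable point of $M^j$, some semi-invariant in $\cR'$ is non-zero.
\item $\cR$ is finite over $\cR'$.
\item For each semi-invariant $\sigma\in\cR'$, the $U_j$-action on $M^j_\sigma$ has a slice.
\end{enumerate}
\end{proposition}
\begin{proof}
If a 1-PS of $Q$ destabilises $\pi(F)$, then both alternatives of Lemma~\ref{lem lift} show that $F$ is not $H$-semistable. So (i) follows from Theorem~\ref{thm HM}(ii). Proposition~\ref{prop finite} then gives (ii). It also shows that $M^j_\sigma\to Z_\sigma\gitq Q$ is surjective, where $Z\subseteq M^{j-1}$ is the closure of the image of $\pi$.

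For $\Phi\in\cC$ and a closed point $x\in\Spec B$, the function $\Phi_x(F)=\Phi(F)(x)$ belongs to $\cO(Z)$. Let $Z_0\subseteq Z$ be the common zero locus of the $\Phi_x$ with $\Phi\in\fs$. It is $Q$-invariant, and we claim that it does not meet $Z_\sigma$.

Otherwise $Z_0$ contains a closed $Q$-orbit $O$ of $Z_\sigma$. By the surjectivity above, there is $F\in M^j_\sigma$ such that $O$ lies in the orbit closure of $\pi(F)$. By Theorem~\ref{thm HM}(i), there is a 1-PS $\xi$ of $Q$ with $\lim\xi(t)\pi(F)\in O$, and necessarily $\langle\theta,\xi\rangle=0$. As $F$ is $H$-semistable, alternative (b) of Lemma~\ref{lem lift} is impossible. Hence $F_0=\lim\xi(t)uF$ exists for some $u\in U_j$, and $\pi(F_0)\in O$. All elements of $\fs$ vanish at $F_0$, although $\sigma(F_0)\ne0$. This contradicts the last statement of Lemma~\ref{lem lift}, and proves the claim.

Let $q=\dim N$. Consider the products $f=\Phi_{x_1}\cdots\Phi_{x_q}$, where $\Phi\in\fs$ and evaluation at the points $x_1,\dots,x_q$ is an isomorphism $N\to\CC^q$. A general $q$-tuple of points has this property. By the claim, these products have no common zero on $Z_\sigma$, so they generate the unit ideal of $\cO(Z_\sigma)\subseteq\cO(M^j_\sigma)^{U_j}$.

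For such an $f$, evaluation identifies $U_j$ with $(\Ga^n)^q$ and gives an equivariant morphism $M^j_f\to(\cP_\Phi)^q$. Thus $M^j_f$ has a slice by Lemma~\ref{lem cov slice}, and (iii) follows from Lemma~\ref{lem slices}(i).
\end{proof}

The group $H$ acts on the lower variables only through $\gamma$. To continue down the tower, we must allow all 1-PSs of $G^{j-1}$.

\begin{proposition}[Semistability descends]\label{prop descend}
If $F\in M^j$ is $\Gamma^j$-semistable, then $\pi(F)$ is $\Gamma^{j-1}$-semistable.
\end{proposition}
\begin{proof}
Let $\xi$ be a 1-PS of $\Gamma^{j-1}$ such that $\lim\xi(t)\pi(F)$ exists. Write $\xi=w+\xi_1$, with $w$ in $G^{j-1}$ and $\xi_1$ in $\GL(V)\times L^j$. Then $w$ commutes with $Q$ and normalises $U_j$, so it acts on $\cR$ and $\cR'$. If $\sigma\in\cR$ has weight $\theta^m$ with $m>0$, and $\sigma(w(t)\,\cdot)=t^e\sigma$, we say that $\sigma$ has \emph{slope} $e/m$.

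By Proposition~\ref{prop block}(i) and the finite generation of $\cR'$, we can choose $\sigma\in\cR'$ of minimal slope $e/m$ subject to $\sigma(F)\ne0$. An element of $\cR$ of smaller slope satisfies a monic equation whose other coefficients lie in $\cR'$ and have that same smaller slope. It therefore vanishes at $F$. Consequently, every $H$-invariant function on $M^j_\sigma$ of negative $w$-weight vanishes at $F$.

By Proposition~\ref{prop block}(iii) and Lemma~\ref{lem slices}(ii), we have $M^j_\sigma\cong U_j\times\Sigma$, where $\Sigma$ is closed and invariant under $w$ and $Q$. Moving $F$ by $U_j$, we may assume that $F\in\Sigma$. Note that $\cO(\Sigma)^Q=\cO(M^j_\sigma)^H$. Apply Theorem~\ref{thm HM}(ii) to the action of $\Gm\times Q$ on $\Sigma$, with $\Gm$ acting by $w$, and to the character $(t,g)\mapsto t^{-1}$. We obtain a rational 1-PS $\eta$ of $Q$ such that $\lim(w+\eta)(t)F$ exists in $\Sigma$.

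Since $\sigma$ is non-zero at this limit, $\langle\theta,\eta\rangle=-e/m$. The semistability of $F$ then gives $\langle\theta,w\rangle\ge e/m$. On the other hand, $\sigma$ is pulled back along $\pi$ and $\lim\xi(t)\pi(F)$ exists, so $e+m\langle\theta,\xi_1\rangle\ge0$. Together these give $\langle\theta,\xi\rangle\ge0$.
\end{proof}

\subsection{Assembling the quotient}\label{sec end}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop descend}, which is trivial for the steps with $N_j=0$, a $\Gamma$-semistable point of $M$ maps to a $\Gamma^0$-semistable point of $M^0$. Since $\Gamma^0$ is reductive, Theorem~\ref{thm HM}(ii) shows that $X^{ss}$ is the union of the sets $X_\sigma$, where $\sigma$ runs over the pullbacks of semi-invariants on $M^0$. This proves (ii).

By Proposition~\ref{prop finite}, $\cO(X)^{\Gamma,\theta}$ is finite over the image of $\cO(M^0)^{\Gamma^0,\theta}$. Its part of degree zero is $\CC$, so (i) follows. Likewise, the algebra in (v) is integral over the image of the corresponding algebra for $M^0$, which is finitely generated since $\Gamma^0$ is reductive. Finiteness of the integral closure in $\CC(X)$ gives (v).

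Fix $\sigma$ as above. By Proposition~\ref{prop block}(iii) and Lemma~\ref{lem slices}(ii), there are $\Gamma^0$-equivariant slices $\phi_j\colon M^j_\sigma\to U_j$. Define $\Gamma^0$-invariant closed subschemes
\[ \Sigma^0=M^0_\sigma,\qquad\Sigma^j=\pi_j^{-1}(\Sigma^{j-1})\cap\phi_j^{-1}(0). \]
Let $U^j$ be the unipotent radical of $G^j$. If the action map $U^{j-1}\times\Sigma^{j-1}\to M^{j-1}_\sigma$ is an isomorphism, then so are the action maps
\[ U^{j-1}\times U_j\times\Sigma^j\longrightarrow U^{j-1}\times\pi_j^{-1}(\Sigma^{j-1})\longrightarrow M^j_\sigma. \]
By induction $M_\sigma\cong U\times\Sigma^r$. Taking $\Sigma=X\cap\Sigma^r$ proves (iv).

The morphism $X_\sigma\to\Spec\cO(X_\sigma)^\Gamma=\Sigma\gitq\Gamma^0$ is a trivial $U$-bundle followed by a reductive affine quotient, so it is a good quotient. By the finiteness above, the targets form an open cover of $X\gitq_\theta\Gamma$. Thus $X^{ss}\to X\gitq_\theta\Gamma$ is a good quotient.

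It remains to describe $X^s$. Let $\Delta$ be the kernel of the action on $X$, and let $F\in\Sigma$. The stabiliser of $F$ lies in $\Gamma^0$. By definition, $F$ is stable if and only if every 1-PS along which $F$ has a limit in $X_\sigma$ lies in $\Delta$. It suffices to test 1-PSs of $\Gamma^0$, because every 1-PS of $\Gamma$ is $U$-conjugate to one of these, and the projection $X_\sigma\to\Sigma$ is $U$-invariant and $\Gamma^0$-equivariant. By the reductive criterion (Theorem~\ref{thm HM}(i) and the reductivity of stabilisers of closed orbits), $F$ is stable exactly when its orbit is closed and its stabiliser is finite modulo $\Delta$. For a good quotient, such points form a saturated open set on which the quotient is geometric. This completes (iii).
\end{proof}

The proof also identifies the variation of the quotient.

\begin{corollary}[Variation of the quotient]
For all $\theta$ as in Theorem~\ref{main}, $X^{ss}$ is the preimage of the $\theta$-semistable locus in the single $(R\times L)$-representation $M^0$, and $X\gitq_\theta\Gamma\to M^0\gitq_\theta(R\times L)$ is finite. In particular, $X^{ss}$ depends only on the cone of the GIT fan of $M^0$ whose relative interior contains $\theta$.
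\end{corollary}

\section{Applications}

We now take $L$ trivial and $X=M=S_\beta$. The subgroup $\Hom(A,\Gm)$ of $G$ acts on $S_\beta$ by scalars, and all scalars occur. Thus $S_\beta\gitq_\rho G$ is a good quotient of an open subset of $\PP(S_\beta)$ by $G/\Hom(A,\Gm)$. By Theorem~\ref{main}, what remains is to check the Hilbert--Mumford inequalities.

\subsection{Hypersurfaces in toric varieties}\label{sec toric}

Let $S$ be the Cox ring of a complete simplicial toric variety $Y$, which is positively graded by $A=\Cl(Y)$. Let $\widehat Y\subseteq\Spec S$ be the complement of the irrelevant locus. By \cite[\S4]{Cox}, $G$ preserves $\widehat Y$ and $\Aut^0(Y)=G/\Hom(A,\Gm)$. We also allow any weighted polynomial ring with $A=\ZZ$, in which case $\widehat Y$ is the complement of the origin. A form is quasismooth if its divisor in $\widehat Y$ is smooth, and a smooth divisor is log canonical.

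\begin{proposition}[Log canonical hypersurfaces are stable]\label{prop lc}
Let $\rho$ be a rational character such that $\sum_jn_j\rho_j\alpha_j=\beta$ in $A_\QQ$ and all $\rho_j>1$. If $0\neq F\in S_\beta$ and $(\widehat Y,\operatorname{div}F)$ is log canonical, then $F$ is stable.
\end{proposition}
\begin{proof}
The hypothesis is $G$-invariant, so it suffices to test a 1-PS $w$ that acts diagonally on the variables. We can write $w=w'+h$ with $h\in\Hom(A,\QQ)$, where $w'$ has non-negative weights and the coordinate subspace $\{x_i=0:w_i'>0\}$ meets $\widehat Y$. In the toric case this is the completeness of the fan. In the weighted case we take $h=\min_i w_i/\deg x_i$.

If $w'\neq0$, the monomial valuation $\ord_{w'}$ has log discrepancy $\sum w'_i$ on $\widehat Y$. So in all cases $\ord_{w'}F\le\sum w_i'$. If $\lim w(t)F$ exists, then $\ord_{w'}F+h(\beta)\ge0$. Writing $\rho(i)=\rho_j$ for $x_i\in V_j$, we obtain
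\[ \langle\rho,w\rangle=\sum_i\rho(i)w_i'+h(\beta)\ge\sum_i(\rho(i)-1)w_i'\ge0. \]
Equality forces $w'=0$ and $h(\beta)=0$, so that $w$ acts trivially on $S_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm toric}]
The cone in the statement is open because the $\alpha_j$ span $\Cl(Y)_\RR$. As $\beta$ is rational, it equals $\sum_jn_j\rho_j\alpha_j$ for some rational admissible $\rho$. For $m>1/\min_j\rho_j$, apply Theorem~\ref{main} and Proposition~\ref{prop lc} to $m\beta$ and $m\rho$.
\end{proof}

\subsection{Hypersurfaces in weighted projective spaces}\label{sec weighted}

Large degrees are covered by Proposition~\ref{prop lc}. In Cartier degrees we use discriminants, as Mumford and Bunnett do \cite{MFK,Bun}. We take one for each isotropy stratum, in order to reach the admissible cone.

\begin{proof}[Proof of Theorem~\ref{thm weighted}]
Suppose that (b) holds. The equations $\rho_1=1$ and $\rho_j=4\delta_j$ for $j\ge2$ give
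\[ \sum_jn_ja_j\rho_j=n_1a_1\prod_{j\ge2}(1+4n_ja_j)<d. \]
Perturbing and rescaling this solution, we find a rational admissible $\rho$ with $\sum_jn_ja_j\rho_j=d$ and all $\rho_j>1$. Proposition~\ref{prop lc} applies.

Suppose that (a) holds. For $k\in\{1,a_1,\dots,a_r\}$, let $F^{(k)}$ be the restriction of $F$ to the fixed locus of the $k$th roots of unity in $\Spec S$. The coordinates on this locus are the variables whose weight is divisible by $k$. Since $k$ divides $d$, the derivatives of $F$ with respect to the other variables vanish there. So if $F$ is quasismooth, then so is $F^{(k)}$.

Let $\sigma_k(F)$ be the resultant of the partial derivatives of $F^{(k)}$, after the substitution $x_i=t_i^{\deg x_i}$. It is non-zero exactly when $F^{(k)}$ is quasismooth. This condition is invariant under the connected group $G$, so $\sigma_k$ transforms by a character $\rho^{(k)}$. On the forms $\sum c_ix_i^{d/\deg x_i}$, the polynomial $\sigma_k$ vanishes exactly when $c_i=0$ for some $i$ with $k\mid\deg x_i$. It is therefore a monomial in precisely these $c_i$. Hence $\rho^{(k)}_j>0$ if $k\mid a_j$, and $\rho^{(k)}_j=0$ otherwise.

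In particular, the first non-zero entry of $\rho^{(a_j)}$ is the $j$th. So for integers $0<e_1\ll\dots\ll e_r$, the character
\[ \rho=\rho^{(1)}+\sum_je_j\rho^{(a_j)} \]
is admissible. The semi-invariant $\sigma=\sigma_1\prod_j\sigma_{a_j}^{e_j}$ has weight $\rho$, and its non-vanishing locus is the quasismooth locus. Thus quasismooth forms are semistable.

For stability it suffices to show that a diagonal 1-PS $w$ fixing a quasismooth form $F_0$ is trivial. Some partial derivative of $F_0$ is non-zero at the $i$th coordinate point, so $F_0$ contains a monomial $x_i^{m}x_l$ with $m\ge1$, where possibly $l=i$. Hence $mw_i+w_l=0$. If $m=1$, then $x_i$ and $x_l$ both have weight $d/2$, so $l=i$ by (a), and $w_i=0$. If $m\ge2$, then $|w_l|\ge2|w_i|$. Taking $|w_i|$ maximal shows that $w=0$.
\end{proof}

\subsection{Examples and limitations}

We first give two cases that lie outside the projective theory recovered in \cite[\S6]{HHJ}. That theory starts from the locus $Z_{\min}\subseteq\PP(S_d)$ of minimal weight for a 1-PS grading $U$.

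\begin{example}\label{ex old}\
\begin{enumerate}
\item Consider K3 surfaces of degree $8$ in $\PP(1,1,2,4)$, with coordinates $x_1,x_2,y,z$. Normalise a grading 1-PS to have weight zero on the $x_i$. Its other weights satisfy $w_z<2w_y<0$, so $Z_{\min}$ is the point $[z^2]$. This point is fixed by all substitutions $y\mapsto y+q(x_1,x_2)$, while a general octic has trivial $U$-stabiliser. So the stabiliser assumption fails for every such grading. Theorem~\ref{thm weighted}(a) applies.
\item Consider curves of degree $2k+1$ in $\PP(1,1,2)$. Here $Z_{\min}=\PP(z^k\langle x_1,x_2\rangle)$ has no $\SL_2$-semistable points, so the well-adapted quotient is empty. Theorem~\ref{thm weighted}(b) applies in all odd degrees $d\ge19$.
\end{enumerate}
\end{example}

The next example shows that admissibility cannot be omitted, even when all semistable points are stable.

\begin{example}[Failure outside a cone]\label{ex sharp}
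Let $S=\CC[x,z]$ with weights $1$ and $2$. Take $d=4m$ with $m\ge3$, and $\rho=(2m+1,m-\frac12)$. A non-zero form is a scalar multiple of $x^{4m-2k}\prod_{l=1}^k(z-c_lx^2)$. It is semistable, or equivalently stable, if and only if $k\ge m$ and no value occurs $m$ times among the $c_l$.

Choose two sets $\{c_l\}$ and $\{c_l'\}$ of $m$ distinct numbers that are not affinely equivalent, and put
\[ F_t=\prod_{l=1}^m(z-c_lx^2)\prod_{l=1}^m\big(tz-(1+tc_l')x^2\big). \]
Then $F_t$ tends to $\pm x^{2m}\prod(z-c_lx^2)$, while $F_t(x,z+x^2/t)$ tends to $x^{2m}\prod(z-c_l'x^2)$. These limits lie in distinct stable orbits, so the stable locus has no separated geometric quotient. The ratio $\rho_2/\delta_2$ tends to $1/2$ as $m\to\infty$.
\end{example}

\begin{remark}
We have not determined the best constant in Definition~\ref{def adm}, which lies between $1/2$ and $4$. For each system of weights, Theorem~\ref{thm weighted} leaves finitely many non-Cartier degrees untreated. In Theorem~\ref{thm toric}, we do not claim that the cone of classes always meets the ample cone, or that it contains the anticanonical class.
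\end{remark}

\begin{thebibliography}{BDHK18}

\bibitem[BDHK16]{BDHK16} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

\bibitem[BDHK18]{BDHK18} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

\bibitem[BJK17]{BJK} G.~B\'erczi, J.~Jackson and F.~Kirwan, \emph{Variation of non-reductive geometric invariant theory}, arXiv:1712.02576.

\bibitem[Bun19]{Bun} D.~Bunnett, \emph{On the moduli of hypersurfaces in toric orbifolds}, arXiv:1906.00272.

\bibitem[BN26]{BN} D.~Bunnett and C.~Namanya, \emph{Finite automorphism groups of hypersurfaces via Bott vanishing}, arXiv:2609.38572.

\bibitem[Coh26]{dP} \emph{Cohomology of GIT and K-moduli spaces of degree-one del Pezzo surfaces}, preprint, arXiv:2612.45104.

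\bibitem[CM26]{CM} G.~Cooper and L.~Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem[Cox95]{Cox} D.~A.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50; erratum, \textbf{23} (2014), 393--398.

\bibitem[CK99]{CK} D.~A.~Cox and S.~Katz, \emph{Mirror symmetry and algebraic geometry}, Math. Surveys Monogr. 68, Amer. Math. Soc., 1999.

\bibitem[DK07]{DK} B.~Doran and F.~Kirwan, \emph{Towards non-reductive geometric invariant theory}, Pure Appl. Math. Q. \textbf{3} (2007), 61--105.

\bibitem[DT03]{DT} J.-M.~Dr\'ezet and G.~Trautmann, \emph{Moduli spaces of decomposable morphisms of sheaves and quotients by non-reductive groups}, Ann. Inst. Fourier \textbf{53} (2003), 107--192.

\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

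\bibitem[Gro97]{Gro} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[HHJ26]{HHJ} E.~Hamilton, V.~Hoskins and J.~Jackson, \emph{Relative Geometric Invariant Theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem[HJ21]{HJ} V.~Hoskins and J.~Jackson, \emph{Quotients by parabolic groups and moduli spaces of unstable objects}, arXiv:2111.07429.

\bibitem[Kem78]{Kem} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KN79]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Kin94]{Kin} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

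\bibitem[Kir08]{Kir} F.~Kirwan, \emph{Quotients by non-reductive algebraic group actions}, arXiv:0801.4607.

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\end{thebibliography}

\end{document}
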